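\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{readeq}{Restatement of Theorem 1}
\newtheorem*{refull}{Restatement of Theorem 2}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\den}[3]{\llbracket #1\rrbracket^{#2}_{#3}}
\newcommand{\val}[1]{\lceil #1\rceil}
\newcommand{\rb}[1]{\lfloor #1\rfloor}
\newcommand{\ev}{\epsilon}
\newcommand{\nb}{\rightsquigarrow}
\newcommand{\fun}{\mathrel{\texttt{=>}}}
\newcommand{\ov}{\overline}
\newcommand{\nbr}{\mathtt{nbr}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\body}{\mathit{body}}
\newcommand{\args}{\mathit{args}}
\newcommand{\shift}{\mathbf{shift}}
\newcommand{\blt}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\rn}[1]{\mbox{\scriptsize[#1]}}

\begin{document}

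\title{Adequacy and Full Abstraction for the Higher-order\\ Field Calculus by Induction on Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of devices can be programmed as a single machine only if the collective meaning of a program agrees with what the devices compute round by round. For the higher-order field calculus, Viroli, Audrito, Damiani, Pianini and Beal expressed this agreement as adequacy and full abstraction of a denotational semantics with respect to an operational one. This paper gives a short proof. Apart from a routine substitution lemma, adequacy takes a single induction, on the number of nodes in the value-trees that an execution produces. Recursion needs no separate argument, and no type preservation theorem is used. Read literally, both original statements have counterexamples. We give these and prove the corrected statements. Adequacy needs no correction when anonymous functions capture no variables.
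\end{abstract}

\section{Introduction}

Sensor networks, robot swarms and similar systems contain too many devices to be programmed one at a time. Aggregate computing~\cite{BPV} lets the programmer manipulate \emph{fields}, data structures spread over the whole network, while each device does its share of the work by exchanging messages with its neighbours.

The higher-order field calculus (HFC) of Viroli et al.~\cite{HFC} has a semantics for each of these views. The denotational semantics interprets an expression over all events of an execution at once. The operational semantics describes one firing of one device. The main result of~\cite{HFC} connects the two: \emph{adequacy} (Theorem~2 there) says that every firing computes the value prescribed by the denotation, and \emph{full abstraction} (Theorem~3 there) is derived from it.

The proof of adequacy in~\cite{HFC} is an induction on expressions containing two further inductions, one on the number of earlier rounds and one on the depth of recursion. In this paper we replace the three by one. We call the family of value-trees produced by an execution a \emph{run}, and argue by induction on its number of nodes. A run becomes smaller if we pass to the $i$-th subtrees, if we keep only the bodies of the calls to one function, or if we forget a last event. These three operations handle subexpressions, function calls (recursive or not) and state, respectively. The induction closes because we require the inputs of the denotation to be correct only on an initial part of its domain.

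The two theorems cannot be proved exactly as printed, because both are false in that form. What we prove is the following.
\begin{itemize}
\item Adequacy fails when an anonymous function captures a variable (Example~\ref{ex:capture}). We prove the printed theorem for all programs without such captures. We prove it for \emph{all} programs once the denotation of an anonymous function records the captured values. This needs faithful constructors, which~\cite{HFC} assumes only for full abstraction and which cannot be dispensed with (Example~\ref{ex:faithful}).
\item Full abstraction fails when expressions are pasted into arbitrary contexts (Example~\ref{ex:context}). We prove it for all contexts and whole value-trees when the hole is filled by value. We also prove it for results when the hole is filled textually and lies outside function and data literals.
\end{itemize}

Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:syntax}--\ref{sec:op} recall the calculus and its two semantics. Section~\ref{sec:prop} states the theorems, Section~\ref{sec:ex} gives the counterexamples, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app}.

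\section{Related Work and Background}\label{sec:related}

The work on which we draw falls into three groups.
\begin{itemize}
\item \emph{The original argument.} From~\cite{HFC} we keep three ideas: generalising adequacy to open expressions, using function tags to identify denotational clusters with operational alignment, and separating expressions by an equality test. We use none of its lemmas. Its induction hypothesis is invoked in two places where it is not available: for the body of a called function, which is not a subexpression of the call, and for the body of a $\rep$ under inputs that are correct only at some events. Our Lemma~\ref{lem:main} covers both situations. The journal version~\cite{TOCL} states its result as computational adequacy and abstraction. Our counterexamples and comparisons refer to the text of~\cite{HFC}. We have not checked them against~\cite{TOCL}, which may address some of the defects.

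\item \emph{Later field calculi.} Conditions under which a graph of events comes from a network evolution are given in~\cite{Share}. Programs are evaluated directly on such graphs in~\cite{XC}, as they are in our runs. That calculus aligns functions by a static name, whereas we keep the operational semantics of~\cite{HFC}, which aligns them by syntactic equality.

\item \emph{Classical techniques.} That evaluation preserves denotations is usually shown by induction on the derivation~\cite{Winskel}, and our induction is a version of this for families of derivations. Deducing termination from a denotation needs more~\cite{Plotkin}, but is not part of the theorem of~\cite{HFC}, which assumes termination. Determining a feedback loop one prefix at a time is familiar from dataflow and causal systems~\cite{Kahn,Naundorf}. That contexts able to inspect code destroy program equivalences was shown in another setting by Wand~\cite{Wand}.
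\end{itemize}

\section{The Higher-order Field Calculus: Syntax and Typing}\label{sec:syntax}

Fix a list of possibly recursive declarations $\mathtt{def}\ d(\ov x)\{e\}$. Let $b$ range over built-in functions, $c$ over data constructors and $\delta$ over devices. Expressions $e$ and \emph{value forms} $w$ are given by
\begin{align*}
e &::= x \mid w \mid e(\ov e) \mid \nbr\{e\} \mid \rep(e)\{(x)\fun e\},\\
w &::= b \mid d \mid (\ov x)\fun e \mid c(\ov u), \qquad\qquad u ::= x\mid w .
\end{align*}
The rules of~\cite{HFC} give no meaning to other arguments of a constructor; these are passed through the function $(\ov x)\fun c(\ov x)$. The binder $(x)\fun e$ of a $\rep$ is part of that construct and does not count as an anonymous function.

A \emph{local value} $\ell$ is a closed value form, and it is a \emph{function value} $f$ unless it has the form $c(\ov\ell)$. For a declared or anonymous $f$, we write $\args(f)$ and $\body(f)$ for its parameters and body. A \emph{value} $v$ is a local value or a \emph{field value} $\phi=\ov\delta\mapsto\ov\ell$. Field values enter expressions only by substitution at run time.

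Expressions are well typed and, as in~\cite{HFC}, are considered at monomorphic types, which we leave implicit. We need two features of the type system. First, the variables free in a value form have local (non-field) type. Second, every type has an equality test \texttt{=}, which we take to be total and to return $\mathtt{True}$ exactly on identical values.

\section{Denotational Semantics}\label{sec:den}

\subsection{Preliminary definitions}

Let $\mathbf E$ be a set of \emph{events}, each with a device $\delta_\ev$ and its sensor readings. We write $\ev'\nb\ev$, and call $\ev'$ a \emph{neighbour} of $\ev$, if $\ev$ uses the message sent by $\ev'$. This relation is acyclic, and the neighbours of an event lie on distinct devices. Each event is reachable from only finitely many others, as in any finite or infinite sequence of firings.

A \emph{domain} is a subset $E\subseteq\mathbf E$. For $\ev\in E$, the set $E^-(\ev)$ consists of $\delta_\ev$ and the devices of the neighbours of $\ev$ in $E$. For $\delta\in E^-(\ev)$, the event $\ev^\delta$ is $\ev$ if $\delta=\delta_\ev$, and is the neighbour on $\delta$ otherwise. The neighbour of $\ev$ on its own device, if there is one, is $\ev^-$.

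\subsection{Denotational semantics of types}

A \emph{local denotation} is an element of a given set for each data type, and a pair $\langle\text{tag},\text{operator}\rangle$ for each function type. A \emph{field denotation} is a partial map from devices to local denotations. An \emph{evolution} $\Phi$ on $E$ assigns a denotation to every event of $E$. Tags are function values, and an operator maps a domain $E$ and evolutions on $E$ to an evolution on $E$. (In~\cite{HFC} the domain is read off the arguments. We pass it explicitly to cover functions without arguments.)

For a set $I$ of devices, $a|_I$ is the restriction of $a$ if $a$ is a field, and is $a$ itself if $a$ is local. We put $\Phi|_E(\ev)=\Phi(\ev)|_{E^-(\ev)}$ for $\ev\in E$.

\subsection{Denotational semantics of expressions}

Interpretations $\mathcal C_c$ of the constructors and operators $\mathcal B_b$ for the built-ins are given. If $X$ maps variables to evolutions, the evolution $\den eEX$ is defined at $\ev\in E$ by
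\begin{align*}
\den xEX(\ev)&=X(x)(\ev)|_{E^-(\ev)}, &
\den{c(\ov u)}EX(\ev)&=\mathcal C_c\bigl(\den{\ov u}EX(\ev)\bigr),\\
\den bEX(\ev)&=\langle b,\mathcal B_b\rangle, &
\den dEX(\ev)&=\langle d,\mathcal D_d\rangle,
\end{align*}
\begin{align*}
\den{(\ov x)\fun e}EX(\ev)&=\bigl\langle ((\ov x)\fun e)[\ov y:=\rb{\ov a}],\ \
 (E',\ov\Phi)\mapsto\den e{E'}{\ov y\mapsto\ov a,\;\ov x\mapsto\ov\Phi}\bigr\rangle,\\
\den{e(\ov e)}EX(\ev)&=\mathrm{snd}\bigl(\den eEX(\ev)\bigr)\bigl(C,\den{\ov e}EX|_C\bigr)(\ev),\\
\den{\nbr\{e\}}EX(\ev)&=\bigl\{\delta\mapsto\den eEX(\ev^\delta)\ \big|\ \delta\in E^-(\ev)\bigr\},\\
\den{\rep(e_1)\{(y)\fun e_2\}}EX(\ev)&=\lim_k R_k(\ev).
\end{align*}
The notation is as follows.
\begin{itemize}
\item The operator $\mathcal D_d$ is a fixed point: $\mathcal D_d(E,\ov\Phi)=\den{\body(d)}E{\args(d)\mapsto\ov\Phi}$. In~\cite{HFC} it is obtained by iteration from the empty operator. We use only the equation, so any solution will do.
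\item For an anonymous function, $\ov y$ are its free variables and $\ov a=X(\ov y)(\ev)$. In an environment, a local denotation stands for the constant evolution. The map $\rb\cdot$ is described below.
\item For a call, the \emph{cluster} $C$ is $E$ if $\den eEX(\ev)$ has a built-in tag. Otherwise it is $\{\ev'\in E\mid\den eEX(\ev')=\den eEX(\ev)\}$.
\item For a $\rep$, the \emph{iterates} are $R_0=\den{e_1}EX$ and $R_{k+1}=\den{e_2}E{X,\,y\mapsto\shift(R_k)}$. Here $\shift(\Phi)(\ev)$ is $\Phi(\ev^-)$ if $\ev^-$ exists and lies in $E$, and is $R_0(\ev)$ otherwise. The limit is the eventual value.
\end{itemize}
A denotation exists when everything its clause requires exists. It depends on $X$ only through the free variables of the expression. A local value $\ell$ denotes a constant evolution, whose value we write $\val\ell$, and we put $\val{\ov\delta\mapsto\ov\ell}=\ov\delta\mapsto\val{\ov\ell}$. The tag of $\val f$ is $f$, and for declared and anonymous $f$ alike
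\begin{equation}\label{eq:fun}
\val f=\bigl\langle f,\ (E,\ov\Phi)\mapsto\den{\body(f)}E{\args(f)\mapsto\ov\Phi}\bigr\rangle .
\end{equation}

The clause for anonymous functions is our one amendment. In~\cite{HFC} the tag is the open expression $(\ov x)\fun e$ and the body is interpreted under $X,\ov x\mapsto\ov\Phi$. The two clauses coincide when $\ov y$ is empty. Constructors are \emph{faithful} if distinct data values of a type have distinct denotations. We assume:
\begin{itemize}
\item[(H)] Either the constructors are faithful, or no anonymous function occurring in the program or in a value supplied by a built-in has free variables.
\end{itemize}
In the first case, $\rb\cdot$ reads a local value back from its denotation (the tag of a function, the constructors of a datum), so that $\rb{\val\ell}=\ell$. In the second case $\rb\cdot$ is never used, and the semantics is that of~\cite{HFC}.

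\section{Operational Semantics}\label{sec:op}

\subsection{Device semantics}

A \emph{value-tree} $\theta=v\langle\theta_1,\dots,\theta_m\rangle$ has root $\rho\theta=v$ and subtrees $\pi_i\theta=\theta_i$. At a call with $n$ arguments, $\pi^f\theta$ is $\pi_{n+2}\theta$ if $\rho\pi_{n+1}\theta=f$, and is undefined otherwise. An environment $\Theta$ maps devices to value-trees. The maps $\rho,\pi_i,\pi^f$ act on it tree by tree, dropping the devices where they are undefined. We index evaluation by the event, which fixes the device, the sensor readings and any random choices.
\begin{gather*}
\rn{E-LOC}\ \ \ev;\Theta\vdash\ell\Downarrow\ell\langle\rangle
\qquad\qquad
\rn{E-FLD}\ \ \ev;\Theta\vdash\phi\Downarrow\phi|_{\dom\Theta\cup\{\delta_\ev\}}\langle\rangle
\\[5pt]
\rn{E-B-APP}\ \frac{\ev;\pi_i\Theta\vdash e_i\Downarrow\theta_i\ \ (i\le n+1)\qquad \rho\theta_{n+1}=b\qquad v=\blt b^\Theta_\ev(\rho\theta_1,\dots,\rho\theta_n)}
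{\ev;\Theta\vdash e_{n+1}(e_1,\dots,e_n)\Downarrow v\langle\theta_1,\dots,\theta_{n+1}\rangle}
\\[5pt]
\rn{E-D-APP}\ \frac{\begin{array}{c}\ev;\pi_i\Theta\vdash e_i\Downarrow\theta_i\ \ (i\le n+1)\qquad \rho\theta_{n+1}=f\text{ not built-in}\\
\ev;\pi^f\Theta\vdash\body(f)[\args(f):=\rho\theta_1,\dots,\rho\theta_n]\Downarrow\theta\end{array}}
{\ev;\Theta\vdash e_{n+1}(e_1,\dots,e_n)\Downarrow\rho\theta\langle\theta_1,\dots,\theta_{n+1},\theta\rangle}
\\[5pt]
\rn{E-NBR}\ \frac{\ev;\pi_1\Theta\vdash e\Downarrow\theta_1\qquad \phi=(\rho\pi_1\Theta)[\delta_\ev\mapsto\rho\theta_1]}
{\ev;\Theta\vdash\nbr\{e\}\Downarrow\phi\langle\theta_1\rangle}
\\[5pt]
\rn{E-REP}\ \frac{\ev;\pi_1\Theta\vdash e_1\Downarrow\theta_1\qquad \ev;\pi_2\Theta\vdash e_2[y:=\ell]\Downarrow\theta_2}
{\ev;\Theta\vdash\rep(e_1)\{(y)\fun e_2\}\Downarrow\rho\theta_2\langle\theta_1,\theta_2\rangle}
\end{gather*}
In \rn{E-REP}, $\ell$ is $(\rho\pi_2\Theta)(\delta_\ev)$ if $\delta_\ev\in\dom\Theta$, and is $\rho\theta_1$ otherwise. The functions $\blt b^\Theta_\ev$ are given, and any field they return has domain $\dom\Theta\cup\{\delta_\ev\}$. Since projections never add devices to $\Theta$, the rules show that
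\begin{equation}\label{eq:dom}
\text{a field value computed at $\ev$ under $\Theta$ has domain contained in }\dom\Theta\cup\{\delta_\ev\}.
\end{equation}

\subsection{Network semantics}

In a network evolution, devices fire in sequence. Each evaluates the main expression against the trees it has stored and sends the resulting tree to its current neighbours. The denotational environment is \emph{coherent} with the evolution~\cite{HFC} if two conditions hold.
\begin{itemize}
\item[(C1)] Events correspond to firings, and the firing $\ev$ produces its tree $\theta_\ev$ from the environment $\{\delta_{\ev'}\mapsto\theta_{\ev'}\mid\ev'\nb\ev\}$.
\item[(C2)] Built-ins act pointwise and agree in the two semantics. That is, if $\dom\Theta$ is the set of devices of the neighbours of $\ev$ in $E$, if $\ov\Phi(\ev)=\val{\ov v}$ and if $\blt b^\Theta_\ev(\ov v)=v$, then $\mathcal B_b(E,\ov\Phi)(\ev)=\val v$.
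\end{itemize}

Let $P$ be a domain, and for each $\ev\in P$ let $\sigma_\ev$ substitute values for the free variables of $e$. A \emph{run of $e$ under $\sigma$ on $P$} is a family of value-trees $\theta=(\theta_\ev)_{\ev\in P}$ such that, for all $\ev\in P$,
\[
\ev;\Theta_\ev\vdash e\sigma_\ev\Downarrow\theta_\ev,
\qquad\text{where}\quad
\Theta_\ev=\{\delta_{\ev'}\mapsto\theta_{\ev'}\mid\ev'\in P,\ \ev'\nb\ev\}.
\]
Its \emph{result} at $\ev$ is $\rho\theta_\ev$. Evaluation is deterministic and $\nb$ is well founded, so there is at most one such run. Condition (C1) says that the firings form a run of the main expression on $\mathbf E$, and we need nothing else about networks.

Because $\pi_i$ acts tree by tree, the premises of the rules say that \emph{the subtrees of a run form runs}. If $e$ is a call, an $\nbr$ or a $\rep$ and $e_i$ is its $i$-th immediate subexpression, then $\pi_i\theta=(\pi_i\theta_\ev)_{\ev\in P}$ is a run of $e_i$ on $P$. It is a run under $\sigma$, except that for the body of a $\rep$ each $\sigma_\ev$ is extended by the binding $y:=\ell$ of \rn{E-REP}.

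\section{Properties of HFC}\label{sec:prop}

We assume (H) and (C2) from now on. As in~\cite{HFC}, the theorems concern expressions whose firings terminate with a value-tree and whose denotations exist. The same is understood of filled contexts.

\subsection{Adequacy}

\begin{thm}[Adequacy]\label{thm:adeq}
Let $e$ be closed and let $\theta$ be its run on a domain $E$. Then $\den eE{}(\ev)=\val{\rho\theta_\ev}$ for every $\ev\in E$. In particular, if the denotational environment is coherent with a network evolution executing $e$, then $\den e{\mathbf E}{}(\ev)$ is the denotation of the result of the firing $\ev$.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:adeq}.
\end{proof}

\subsection{Full abstraction}

A \emph{context} for a type $T$ is an expression $e'$ of built-in local type whose only free variable is $x:T$.

\begin{thm}[Full abstraction]\label{thm:full}
Suppose that the constructors are faithful. Let $e_1,e_2$ be closed expressions of type $T$, with results $v^1_\ev,v^2_\ev$ on a domain $E$. The following are equivalent.
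\begin{enumerate}
\item[(i)] $\den{e_1}E{}=\den{e_2}E{}$.
\item[(ii)] For every context $e'$, the runs of $e'$ on $E$ under $x:=v^1_\ev$ and under $x:=v^2_\ev$ consist of the same value-trees.
\item[(iii)] For every context $e'$ in which $x$ is not free in a value form, the runs of $e'[x:=e_1]$ and $e'[x:=e_2]$ on $E$ have the same results.
\end{enumerate}
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:full}.
\end{proof}

The statement in~\cite{HFC} quantifies over all environments on each side, and its proof presupposes that each environment on one side has a coherent counterpart on the other. Theorem~\ref{thm:full} holds one environment at a time. It can therefore be quantified over all event graphs, or over just those that come from network evolutions.

\section{Examples}\label{sec:ex}

The following examples show why the statements of~\cite{HFC} have to be adjusted.

\begin{example}[Captured variables]\label{ex:capture}
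Take two events $\ev_1\nb\ev_2$ on devices $1$ and $2$, and the expression
\begin{center}
\texttt{((y) => ((z) => min-hood(nbr\{y\}))(0))(uid())}
\end{center}
where \texttt{uid} returns the device identifier and \texttt{min-hood} the minimum of a field. Under the printed clause the inner function has the same denotation at both events. They form one cluster, and the denotation at $\ev_2$ is $\min\{1,2\}=1$. Operationally, the devices call \texttt{(z) => min-hood(nbr\{1\})} and \texttt{(z) => min-hood(nbr\{2\})}. These differ, so $\pi^f$ discards the tree of device $1$ and the result at $\ev_2$ is $2$. The amended clause also gives $2$.
\end{example}

\begin{example}[Unfaithful constructors]\label{ex:faithful}
Suppose that $\ell\ne\ell'$ and $\val\ell=\val{\ell'}$, and let $f=(y)\fun(z)\fun y$. The clause for calls gives $f(\ell)$ and $f(\ell')$ the same denotation. Their results $(z)\fun\ell$ and $(z)\fun\ell'$ have different tags. Adequacy thus fails for one of them, however open anonymous functions are interpreted.
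\end{example}

\begin{example}[Textual contexts]\label{ex:context}
The expressions \texttt{1+1} and \texttt{2} have the same denotation on every domain. Pasted into the context \texttt{x}, they produce different value-trees. Pasted into \texttt{(() => x) = (() => 2)}, they produce the results $\mathtt{False}$ and $\mathtt{True}$. So with textual substitution one can neither compare whole trees nor allow all contexts. Substitution by value permits both, as Theorem~\ref{thm:full}(ii) shows.
\end{example}

\section{Conclusion and Future Work}\label{sec:concl}

The agreement between the two semantics of HFC follows from the fact that runs decompose into smaller runs in the way that denotations decompose into their clauses. The size of a run bounds both the depth of recursion and the number of rounds, so one induction suffices. Like~\cite{HFC}, we have assumed termination and the existence of denotations, and conditions guaranteeing them deserve separate study. It would also be useful to adapt the argument to alignment by name~\cite{XC}.

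\appendix
\section{Appendix: Proofs of the Main Theorems}\label{app}

\subsection{Adequacy}\label{app:adeq}

\begin{readeq}[Adequacy]
If $\theta$ is the run of a closed expression $e$ on $E$, then $\den eE{}(\ev)=\val{\rho\theta_\ev}$ for every $\ev\in E$.
\end{readeq}

We first record the usual substitution property.

\begin{lem}[Substitution]\label{lem:subst}
$\den{e[y:=\ell]}EX=\den eE{X,\,y\mapsto\val\ell}$. Consequently, if $w$ is a value form with free variables $\ov y$ and $X(\ov y)(\ev)=\val{\ov\ell}$, then $\den wEX(\ev)=\val{w[\ov y:=\ov\ell]}$.
\end{lem}
\begin{proof}
Use induction on $e$, for all $E$ and $X$. The case $e=y$ is the definition of $\val\ell$. For an anonymous function with $y$ free, the tags agree because $\rb{\val\ell}=\ell$, and the operators agree by the induction hypothesis. The other clauses use subexpressions only through their denotations. The consequence follows because $\den wEX(\ev)$ depends only on $X(\ov y)(\ev)$.
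\end{proof}

Call $P\subseteq E$ \emph{initial in $E$} if it contains every neighbour in $E$ of each of its events. Restricting a run to an initial subset changes no $\Theta_\ev$, and so gives a run. Call an evolution \emph{correct} for a run $\theta$ on $P$ if its value at every $\ev\in P$ is $\val{\rho\theta_\ev}$.

\begin{lem}\label{lem:main}
Let $P$ be finite and initial in $E$, and let $\theta$ be a run of $e$ under $\sigma$ on $P$. Suppose that $\den eEX$ exists and that
\begin{equation}\label{eq:match}
X(x)(\ev)|_{E^-(\ev)}=\val{\sigma_\ev(x)}|_{E^-(\ev)}\qquad\text{for all $\ev\in P$ and all $x$ free in $e$.}
\end{equation}
Then $\den eEX$ is correct for $\theta$. If $e$ is a $\rep$-expression, so is every iterate $R_k$ with $k\ge|P|$.
\end{lem}

\begin{proof}
We use induction on the total number of nodes of the trees $\theta_\ev$, with all other data arbitrary. We may assume $P\neq\emptyset$, so that each run $\pi_i\theta$ is smaller than $\theta$. Since $P$ is initial, $E^-(\ev)=\dom\Theta_\ev\cup\{\delta_\ev\}$ for all $\ev\in P$.
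\begin{itemize}
\item $e=x$. By \rn{E-LOC} or \rn{E-FLD}, $\rho\theta_\ev=\sigma_\ev(x)|_{E^-(\ev)}$. The claim is then~\eqref{eq:match}.

\item $e=w$. The free variables $\ov y$ of $w$ are local, so~\eqref{eq:match} says that $\sigma_\ev(\ov y)$ are local values with denotations $X(\ov y)(\ev)$. By \rn{E-LOC} the result is $w\sigma_\ev$, and Lemma~\ref{lem:subst} applies.

\item $e=\nbr\{e_1\}$. By \rn{E-NBR}, $\rho\theta_\ev$ maps each $\delta\in E^-(\ev)$ to $\rho\pi_1\theta_{\ev^\delta}$. By induction, this value denotes $\den{e_1}EX(\ev^\delta)$, as the clause for $\nbr$ requires.

\item $e=e_{n+1}(e_1,\dots,e_n)$. By induction, each $\den{e_i}EX$ is correct for $\pi_i\theta$. For $\ev\in P$, write $\ov v_\ev$ for the values of the arguments and $f_\ev$ for the value of $e_{n+1}$. Fix $\ev\in P$ and put $f=f_\ev$.

If $f$ is built-in, the cluster is $E$. By~\eqref{eq:dom}, $\den{\ov e}EX|_E(\ev)=\val{\ov v_\ev}$, and the claim at $\ev$ is (C2).

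Otherwise let $C$ be the cluster of $\ev$ and put $Q=C\cap P$, which is initial in $C$. Since $\val{f_{\ev'}}$ has tag $f_{\ev'}$, we have $Q=\{\ev'\in P\mid f_{\ev'}=f\}$. Hence $\pi^f$ retains exactly the neighbours in $Q$. By \rn{E-D-APP}, the trees $(\pi_{n+2}\theta_{\ev'})_{\ev'\in Q}$ therefore form a smaller run, of $\body(f)$ under $\args(f):=\ov v_{\ev'}$ on $Q$. The environment $X'=\args(f)\mapsto\den{\ov e}EX|_C$ satisfies~\eqref{eq:match} for this run, with $C$ in place of $E$. By~\eqref{eq:fun} and induction,
\[
\den eEX(\ev)=\den{\body(f)}C{X'}(\ev)=\val{\rho\pi_{n+2}\theta_\ev}=\val{\rho\theta_\ev}.
\]

\item $e=\rep(e_1)\{(y)\fun e_2\}$. Let $k\ge|P|$. Remove from $P$ an event that is a neighbour of no event of $P$. The remaining set $P'$ is initial in $E$ and carries a smaller run of $e$. By induction, $R_{k-1}$ is correct for that run, and $R_0$ is correct for $\pi_1\theta$.

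For $\ev\in P$, let $\ell_\ev$ be the value that \rn{E-REP} substitutes for $y$. If $\ev$ has a predecessor $\ev^-$ in $E$, then $\ev^-\in P'$ and $\ell_\ev=\rho\pi_2\theta_{\ev^-}=\rho\theta_{\ev^-}$. Otherwise $\ell_\ev=\rho\pi_1\theta_\ev$. In both cases $\shift(R_{k-1})(\ev)=\val{\ell_\ev}$.

Thus $X,\,y\mapsto\shift(R_{k-1})$ satisfies~\eqref{eq:match} for the run $\pi_2\theta$ of $e_2$. By induction, $R_k$ is correct for $\pi_2\theta$, which has the same results as $\theta$. This holds for all $k\ge|P|$, so the limit is correct too.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adeq}]
Let $P$ consist of $\ev$ and the events from which $\ev$ is reachable within $E$. This set is finite and initial in $E$. Apply Lemma~\ref{lem:main} to the restriction of $\theta$ to $P$, with $\sigma$ and $X$ empty. The statement about network evolutions is the case $E=\mathbf E$, by (C1).
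\end{proof}

\subsection{Full abstraction}\label{app:full}

\begin{refull}[Full abstraction]
With faithful constructors, $e_1$ and $e_2$ have (i) the same denotation on $E$ if and only if they give (ii) the same value-trees in all contexts filled by value, if and only if they give (iii) the same results in all contexts filled textually outside value forms.
\end{refull}

\begin{proof}
By faithfulness, $\val\cdot$ is injective on the values of each type. So by Theorem~\ref{thm:adeq}, two closed expressions of the same type have the same denotation on $E$ exactly when they have the same results on $E$. In particular, (i) holds exactly when $v^1_\ev=v^2_\ev$ for all $\ev\in E$.
\begin{itemize}
\item (i) implies (ii), because the two families of substitutions coincide.

\item (i) implies (iii). Induction on $e'$ gives $\den{e'[x:=e_1]}EX=\den{e'[x:=e_2]}EX$ for all $X$. Indeed, for $e'=x$ this is (i), and it is trivial if $x$ is not free in $e'$. What remains are calls, $\nbr$ and $\rep$, whose clauses use subexpressions only through their denotations on $E$. Equal denotations give equal results.

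\item Each of (ii) and (iii) implies (i). Take the context $e_1\mathrel{\texttt{=}}x$ and fill it with $e_i$, textually or by value. Since \texttt{=} is total, the filled context has a run and a denotation. At $\ev$ its two arguments evaluate to $v^1_\ev$ and $v^i_\ev$, because subtrees of a run are runs and, by~\eqref{eq:dom}, rule \rn{E-FLD} leaves $v^i_\ev$ unchanged. For $i=1$ the result is always $\mathtt{True}$. Hence it is always $\mathtt{True}$ for $i=2$, which means that $v^1_\ev=v^2_\ev$.\qedhere
\end{itemize}
\end{proof}

\end{document}
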